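# Tensor form factors of SU(3) baryons in closed form and a sum rule for the isoscalar tensor charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three tensor form factors of the baryon octet in the gradient expansion of the chiral quark-soliton model. At two derivatives we obtain all of them in closed form, including linear rotational and $m_s$ corrections. Through four derivatives we show that the three nucleon form factors generated by the rotation of the soliton are fixed by the three static ones and two constants, which we compute from the quark loop. Two sum rules are free of these constants and hold for any local, chirally covariant tensor current. The first relates the isoscalar tensor charge to the anomalous tensor magnetic moment and the $\Delta$–$N$ splitting. With the lattice tensor charge it gives $\kappa_T^{u+d}\approx4.85$, while the direct lattice value is $4.83$. The expansion is controlled only for large solitons, and the self-consistent soliton deviates sizably from it.

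## I. Introduction

The quark tensor current has three form factors between spin-1/2 baryons. They are the first moments of the chiral-odd generalized parton distributions [2]. Their forward limits include the tensor charge $g_T$ and the anomalous tensor magnetic moment $\kappa_T$, which describes the sideways displacement of transversely polarized quarks [3]. No electroweak probe couples to this current, so most of what is known comes from lattice QCD [4,5] and from models.

Ledwig, Silva and Kim [1] computed the form factor $H_T$ numerically in the SU(3) chiral quark-soliton model ($\chi$QSM), with linear rotational and $m_s$ corrections, and gave the tensor charges of the octet. They treated $\kappa_T$ in Ref. [6]. The most complete calculation is now that of Ghim, Won, Kim and Kim [7,8]. It covers all six isospin and multipole components for two flavors, each as a separate sum over quark levels, and leaves the extension to SU(3) open. The lowest order of the gradient expansion for two flavors was studied in Refs. [7,9]. Chiral Lagrangians with tensor sources were constructed in Ref. [10].

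In the present work we go beyond these results in two ways. First, we give all three form factors of the whole octet in closed form at the lowest order of the gradient expansion. Second, we show that through the next order only three of the six nucleon form factors are independent, apart from two constants. The simplest consequence is

$$
g_T^{u+d}=\frac{M_\Delta-M_N}{3M_N}\left(g_T^{u+d}+\kappa_T^{u+d}\right). \tag{1}
$$

It contains no low-energy constant and does not depend on the profile of the soliton.

The idea that rigid rotation connects static and rotational densities is due to Adkins, Nappi and Witten, who applied it to the electromagnetic current of the Skyrme model [11]. It has also been used for the stress tensor [12]. To our knowledge, the relations for the tensor current and the survival of Eq. (1) at four derivatives are new.

Section II fixes the notation, and Section III gives the effective tensor current. Section IV contains the octet form factors and charges. Section V derives the relations, which Section VI compares with published numbers. Section VII is a summary. The quark loop and the hedgehog algebra are in the Appendices.

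## II. General Formalism

With $q=p'-p$, $\bar p=(p+p')/2$ and $t=-Q^2$, the form factors are defined by

$$
\langle p'|\bar\psi\, i\sigma^{\mu\nu}\lambda^\chi\psi|p\rangle=\bar u\left[H_T\,i\sigma^{\mu\nu}+E_T\frac{\gamma^\mu q^\nu-q^\mu\gamma^\nu}{2M_N}+\tilde H_T\frac{\bar p^\mu q^\nu-q^\mu\bar p^\nu}{M_N^2}\right]u , \tag{2}
$$

where $\lambda^0=1$. We split the current into two three-vectors,

$$
\mathcal M^k=\tfrac12\epsilon^{kij}\bar\psi\sigma^{ij}\lambda^\chi\psi,\qquad \mathcal P^k=\bar\psi\sigma^{k0}\lambda^\chi\psi .
$$

In the Breit frame their matrix elements are [8]

$$
\langle\boldsymbol{\mathcal M}\rangle=2M_N\left[H_L\,\hat{\mathbf q}(\hat{\mathbf q}\cdot\boldsymbol\sigma)+H_\perp\big(\boldsymbol\sigma-\hat{\mathbf q}(\hat{\mathbf q}\cdot\boldsymbol\sigma)\big)\right],\qquad \langle\boldsymbol{\mathcal P}\rangle=i\mathbf q\,F,
$$

$$
H_L=\frac{E}{M_N}H_T,\qquad H_\perp=H_T+\frac{t}{4M_N^2}E_T,\qquad F=H_T+E_T+\frac{2E^2}{M_N^2}\tilde H_T , \tag{3}
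$$

with $E^2=M_N^2-t/4$. Thus $H_L(0)=H_\perp(0)=g_T$ and $F(0)=g_T+\kappa_T$. At large $N_c$ we may set $E=M_N$.

The densities of a spin-1/2 soliton have the form

$$
\mathcal M^k=\left[a(r)\,\hat r^k\hat r^i+b(r)\,\delta_\perp^{ki}\right]\sigma^i,\qquad \boldsymbol{\mathcal P}=e(r)\,\hat{\mathbf r},
$$

where $\delta_\perp^{ki}=\delta^{ki}-\hat r^k\hat r^i$. Only the spin-independent part of $\boldsymbol{\mathcal P}$ enters $F$. A Fourier transformation gives, with $z=Qr$ and $j_l=j_l(z)$,

$$
H_L=\int d^3x\left[a\,j_1'+2b\,\frac{j_1}{z}\right],\quad
H_\perp=\int d^3x\left[b\,j_0+(a-b)\frac{j_1}{z}\right],\quad
F=2M_N\int d^3x\,e\,\frac{j_1}{Q}. \tag{4}
$$

## III. SU(3) Chiral Quark-Soliton Model

We refer to Refs. [1,13] for the model. Its Euclidean Dirac operator is

$$
D=\gamma_\mu\partial_\mu+MU^{\gamma_5}+m,\qquad m=M_1+M_8\lambda^8 ,
$$

with $\gamma_5=\gamma_1\gamma_2\gamma_3\gamma_4$, $M_1=m_s/3$ and $M_8=-m_s/\sqrt3$. We neglect the light quark mass until Section V.

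The soliton is $U=A\,\mathrm{diag}(u,1)A^\dagger$, where $u=\exp[i\boldsymbol\tau\cdot\hat{\mathbf r}P(r)]$, $P(0)=\pi$ and $P(\infty)=0$. The angular velocities, defined by $-iA^\dagger\dot A=\Omega_a\lambda^a/2$, are quantized as in Ref. [1]:

$$
\Omega_i=\frac{J_i-2K_1M_8D_{8i}}{I_1},\qquad \Omega_p=\frac{J_p-2K_2M_8D_{8p}}{I_2}. \tag{5}
$$

Here $i=1,2,3$ and $p=4,\dots,7$. The $D_{ab}$ are the octet Wigner functions, and $I_{1,2}$ and $K_{1,2}$ are the moments of inertia. The $\Delta$–$N$ splitting is $3/(2I_1)$.

For a soliton of size $R\gg1/M$ the valence level has joined the Dirac sea, and the current can be expanded in derivatives of $U$. The expansion parameter is $1/(MR)^2$. The coefficients are ultraviolet finite, so we use no cutoff. At two derivatives and to first order in $m$, Appendix A gives

$$
\mathcal P^k+i\mathcal M^k=\frac c2\,\mathrm{tr}\,\lambda^\chi Z^k,\qquad Z^k=\tfrac12\epsilon^{kij}X_{ij}-iX_{0k},\qquad c=\frac{N_cM}{4\pi^2}, \tag{6}
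$$

$$
X_{\mu\nu}=\partial_\mu U^\dagger\partial_\nu U\,U^\dagger-\frac{1}{3M}U^\dagger\left(m\,\partial_\mu U^\dagger\partial_\nu U-\partial_\mu U\,m\,\partial_\nu U+\partial_\mu U\partial_\nu U^\dagger m\right)U^\dagger-(\mu\leftrightarrow\nu), \tag{7}
$$

where $\partial_0$ is the real-time derivative.

We also need part of the next order for two flavors. Write $U=U^0+i\boldsymbol\tau\cdot\boldsymbol\pi$ and $U^A=(U^0,\boldsymbol\pi)$. The dual of the isoscalar current and the isovector current form a chiral four-vector $W^A_{\mu\nu}$. In Euclidean momentum space, its terms with three chiral fields are

$$
W^A\propto f(k_1,k_2,k_3)\;k_1\wedge k_2\;\epsilon^{ABCD}U^B(k_1)U^C(k_2)U^D(k_3), \tag{8}
$$

where $(k_1\wedge k_2)_{\mu\nu}=k_{1\mu}k_{2\nu}-k_{1\nu}k_{2\mu}$. With $q=k_1+k_2+k_3$, the quark loop yields

$$
f=1-\frac{q^2+2\,q\cdot k_3+k_1^2+k_2^2+3k_3^2}{12M^2}+\dots \tag{9}
$$

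## IV. Tensor Form Factors and Charges of the Octet

Appendix B evaluates Eq. (6) on the rotating soliton to linear order in $\Omega_a$ and $m_s$. The results are listed in Tables I and II, with the abbreviations

$$
s=\frac{\sin P}{r},\qquad m_0=M_1+\frac{M_8D_{88}}{\sqrt3},\qquad \Lambda_0=\frac{D_{\chi8}}{\sqrt3}.
$$

For the singlet current one sets $\Lambda_0=1$ and $D_{\chi a}=0$.

**Table I.** Contributions to $\boldsymbol{\mathcal M}$.

| Collective operator $O_i$ | $a/2c$ | $b/2c$ |
|---|---|---|
| $D_{\chi i}$ | $s^2\cos P$ | $sP'$ |
| $\Lambda_0\Omega_i$ | $0$ | $rs^2\sin P$ |
| $d_{ipq}D_{\chi p}\Omega_q$ | $-\frac12(1-\cos P)P'$ | $\frac12(1-\cos P)s$ |
| $(m_0/M)D_{\chi i}$ | $-s^2\cos2P$ | $-sP'\cos P$ |
| $(M_8/M)\Lambda_0D_{8i}$ | $-\frac13s^2\cos2P$ | $-\frac13sP'\cos P$ |
| $(M_8/M)d_{ipq}D_{\chi p}D_{8q}$ | $-\frac23s^2\cos P$ | $-\frac23sP'$ |

**Table II.** Contributions to $\boldsymbol{\mathcal P}$.

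| Collective operator $O$ | $e/2c$ |
|---|---|
| $\Lambda_0$ | $s^2\sin P$ |
| $D_{\chi i}\Omega_i$ | $\frac23rsP'$ |
| $D_{\chi p}\Omega_p$ | $\frac14P'\sin P$ |
| $(m_0/M)\Lambda_0$ | $-s^2\sin2P$ |
| $(M_8/M)D_{\chi i}D_{8i}$ | $-\frac19s^2\sin2P$ |
| $(M_8/M)D_{\chi p}D_{8p}$ | $-\frac13s^2\sin P$ |

For a given baryon, each line is multiplied by $\langle O_3\rangle$ or $\langle O\rangle$ in the collective state with $J_3=1/2$, and the lines are added. Equations (3) and (4) then give $H_T$, $E_T$ and $\tilde H_T$ as radial integrals over the profile. The first two lines of each table already occur for two flavors (cf. Refs. [7,9]). The others are specific to SU(3).

At $Q^2=0$ the integrals $\int d^3x\,(a+2b)/3$ reduce, after integration by parts, to moments of the baryon density,

$$
\langle h\rangle_B=-\frac2\pi\int_0^\infty dr\;h\,P'\sin^2P .
$$

In the notation of Ref. [1] the integrated densities become

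$$
A=\sqrt3N_cM\langle r\sin P\rangle_B,\qquad B=3N_cM\langle r^2\cos P\rangle_B,\qquad C=-\frac{N_cM}{\sqrt3}\langle r^2\rangle_B,
$$

$$
H=-\sqrt3\,I=-\frac{4N_c}{\sqrt3}\langle r\sin P\cos P\rangle_B,\qquad J=-\frac{A}{3M}. \tag{10}
$$

Two further integrations by parts give

$$
\langle r^2\cos P\rangle_B=\frac{4}{3\pi}\int dr\,r\sin^3P,\qquad \langle r\sin P\cos P\rangle_B=\frac1{2\pi}\int dr\,\sin^4P .
$$

Hence $(A,B,C,H,I,J)$ have the signs $(+,+,-,-,+,-)$ for every decreasing profile. All six signs agree with the numerical values $(5.22,\,4.75,\,-2.46,\,-0.02,\,2.43,\,-1.66)$ of Ref. [1].

The seventh density of Ref. [1] arises from the time ordering of collective operators. It is not contained in a local current, and we do not compute it. It is a relative $1/N_c$ correction to the first line of Table I and does not affect the next Section.

## V. Relations among the Tensor Form Factors

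We now drop the restriction to the quark loop. Let the light-quark tensor current be any local functional of the SU(2) chiral field with the Lorentz, chiral and discrete symmetries of QCD. We keep terms with up to four derivatives and count the light quark mass as two. The strange quark mass enters only through the coefficients and is arbitrary.

The nucleon is a rigidly rotating hedgehog, and each form factor is taken at its leading order in $1/N_c$. Superscripts $S$ and $V$ denote $u+d$ and $u-d$ in the proton. The static soliton gives $H_L^V$, $H_\perp^V$ and $F^S$. The other three form factors are proportional to

$$
\varepsilon=\frac{1}{2I_1M_N}=\frac{M_\Delta-M_N}{3M_N}.
$$

We shall show that there are two constants $\alpha$ and $\beta$, independent of the profile, with the following property. Define

$$
(\hat H_L^S,\hat H_\perp^V,\hat F^V)=(1-\alpha t)(H_L^S,H_\perp^V,F^V),\qquad
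(\hat H_L^V,\hat H_\perp^S,\hat F^S)=(1-\beta t)(H_L^V,H_\perp^S,F^S). \tag{11}
$$

Then, up to terms with six derivatives,

$$
\hat H_L^S=\varepsilon\,\hat F^S, \tag{12}
$$

$$
\hat H_\perp^S=\frac{d}{dt}\left(t\,\hat H_L^S\right), \tag{13}
$$

$$
\hat F^V=4\varepsilon M_N^2\left[2\frac{d\hat H_\perp^V}{dt}+\frac{\hat H_\perp^V-\hat H_L^V}{t}\right]. \tag{14}
$$

In the $\chi$QSM,

$$
\alpha=\frac1{12M^2},\qquad\beta=\frac5{36M^2}. \tag{15}
$$

### A. Terms with first derivatives only

The rotating hedgehog obeys $\partial_0U=-\mathbf v\cdot\nabla U$ with $\mathbf v=\boldsymbol\Omega\times\mathbf x$. To linear order in $\Omega$ we have $\Box U=-\nabla^2U$, and this field obeys the same equation.

Consider a term built from $U$, $\Box U$ and their first derivatives. At any point, its arguments equal those of the static soliton boosted with the velocity $\mathbf v(\mathbf x)$. Lorentz covariance therefore fixes its rotational correction:

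$$
\delta\boldsymbol{\mathcal M}=-\mathbf v\times\boldsymbol{\mathcal P},\qquad\delta\boldsymbol{\mathcal P}=\mathbf v\times\boldsymbol{\mathcal M}. \tag{16}
$$

The static isoscalar density is $\boldsymbol{\mathcal P}=e\,\hat{\mathbf r}$. Equation (16) with $\boldsymbol\Omega=\boldsymbol\sigma/2I_1$ gives $a=0$ and $b=re/2I_1$. Inserting this in Eq. (4) yields $H_L^S=\varepsilon F^S$. The identity

$$
\frac{d}{dt}\left(t\,\frac{2j_1}{z}\right)=j_0-\frac{j_1}{z}
$$

then yields $H_\perp^S=d(tH_L^S)/dt$.

The static isovector density is $\mathcal M^k=(a\hat r^k\hat r^i+b\delta_\perp^{ki})O_i$, where $O_i=-3D_{3i}$ has the proton matrix element $\sigma^i$. Equation (16) gives $\hat{\mathbf r}\cdot\delta\boldsymbol{\mathcal P}=rb\,\delta^{ij}_\perp O_i\Omega_j$. Since $D_{3i}J_i=-1/2$ in the proton, the spin-independent part is $e=rb/I_1$. Therefore

$$
F^V=4\varepsilon M_N^2\int d^3x\;b\,\frac{rj_1}{Q}.
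$$

Next we use $dj_0/dt=rj_1/2Q$, $d(j_1/z)/dt=-j_2/2t$ and $H_\perp-H_L=\int d^3x\,(a-b)j_2$. They show that the last integral equals $2\,dH_\perp^V/dt+(H_\perp^V-H_L^V)/t$.

Thus all terms of this type obey Eqs. (12)–(14) without the factors in Eq. (11). They include every term with two derivatives, to all orders in the quark masses.

### B. Terms with four derivatives

It remains to classify the four-derivative terms in the chiral limit.

$G$-parity reflects $\boldsymbol\pi$. It leaves the isovector current unchanged and reverses the isoscalar one. So $W^A$ is an O(4) pseudovector, and every term contains one $\epsilon^{ABCD}$. The product of parity and $G$-parity leaves $U^A$ unchanged, and under it $W^A_{\mu\nu}$ is a true tensor. So no Lorentz $\epsilon$ tensor occurs.

By the Schouten identity, the free index $A$ can be placed on $\epsilon^{ABCD}$. Every term is then a three-field factor times O(4) scalar products of $U$ and its derivatives.

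The three-field factor needs at least two derivatives. Because $U\cdot U=1$, a nontrivial scalar product also needs at least two, and with exactly two it reduces to $\partial_\rho U\cdot\partial_\sigma U$. A four-derivative term containing a scalar product therefore has first derivatives only, and Subsection A applies to it.

The remaining terms have the form (8). Antisymmetry lets us choose $f$ symmetric under $1\leftrightarrow2$, so that in general

$$
f=1+c_1q^2+c_2\,q\cdot k_3+c_3(k_1^2+k_2^2)+c_4k_3^2 . \tag{17}
$$

The terms with $c_3$ and $c_4$ replace one $U$ by $\Box U$, and Subsection A applies again.

Let $w$ be the two-derivative current. For the other two terms we use

$$
q^2w=q\wedge(q\cdot w)+q\cdot(q\wedge w),\qquad (q\cdot k_3)\,k_1\wedge k_2\simeq\tfrac13\,q\cdot(q\wedge k_1\wedge k_2),
$$

where $\simeq$ means equality after antisymmetrization in the three fields. These terms therefore equal

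$$
c_1\,q\wedge(q\cdot w)+\left(c_1+\tfrac13c_2\right)q\cdot(q\wedge w). \tag{18}
$$

Total time derivatives do not contribute here. The static isoscalar current does not depend on time. The derivative of the static isovector current is proportional to $\epsilon_{ijk}D_{3j}\Omega_k$, which has no spin-independent part. We may thus set $q=(0,\mathbf q)$.

The first term of Eq. (18) then multiplies the components of $w$ with an index along $\mathbf q$ by $c_1Q^2$. The second multiplies the other components by $(c_1+c_2/3)Q^2$.

For the isovector current, the components with an index along $\mathbf q$ are $F^V$ and $H_\perp^V$. The isoscalar current is the dual of $W^0$, so for it this component is $H_L^S$. The factors in Eq. (11) thus remove the contribution (18) if

$$
\alpha=-c_1,\qquad\beta=-c_1-\tfrac13c_2 .
$$

This proves Eqs. (12)–(14). Equation (9) gives the values (15).

### C. Sum rules

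At $t=0$, Eq. (12) is Eq. (1).

A second sum rule follows by eliminating the constants. Let $\ell(X)=X'(0)/X(0)$. The slopes of Eqs. (12) and (13) give

$$
\beta=2\ell(F^S)-\ell(H_\perp^S),\qquad\alpha=\ell(H_L^S)+\ell(F^S)-\ell(H_\perp^S).
$$

We insert these in Eq. (14) at $t=0$ and use Eq. (3) with $E=M_N$. The result is

$$
g_T^V+\kappa_T^V=\varepsilon\left\{3E_T^V(0)+2\frac{g_T^V}{g_T^S}E_T^S(0)+4M_N^2g_T^V\left[2\ell(H_T^V)-\ell(H_T^S)-\ell(F^S)\right]\right\}. \tag{19}
$$

Equation (1) also holds for three-field terms with any number of derivatives. To see this, regard $f$ in Eq. (8) as a differential operator acting on fields at points $x_1,x_2,x_3$, which are set equal at the end. Time derivatives enter $f$ in pairs and can be dropped.

In $W^0_{0k}$, the explicit time derivative produces $\mathbf v(x_1)$ or $\mathbf v(x_2)$. Moving this factor to the left of $f$ reproduces Eq. (16) plus a commutator. Because $\mathbf v$ is linear in $\mathbf x$, the commutator is an operator with constant coefficients. It acts on $\epsilon^{abc}\pi^a(x_1)\pi^b(x_2)\pi^c(x_3)$.

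The hedgehog field is a gradient, $\boldsymbol\pi=\nabla\varphi$, with $\varphi'=\sin P$ and $\varphi(\infty)=0$. Hence

$$
\epsilon^{abc}\pi^a(x_1)\pi^b(x_2)\pi^c(x_3)=(\nabla_1+\nabla_2+\nabla_3)\cdot(\nabla_2\times\nabla_3)\,\varphi(x_1)\varphi(x_2)\varphi(x_3). \tag{20}
$$

The commutator term is a total divergence and drops out of the charge.

In the chiral limit, a violation of Eq. (1) therefore needs at least five fields and six derivatives. At that order it can occur. For example, the operator $(\partial_\rho U\cdot\partial^\rho U)\,\Box w$ leaves a remainder proportional to $\int d^3x\,(\nabla U)^2\,\nabla\cdot\boldsymbol{\mathcal P}$, which does not vanish for a general profile.

In the SU(3) model, the soliton and its spin rotation stay in the $u,d$ block. The relations thus hold for the densities that multiply the first two operators of Tables I and II. In particular, the density $B$ of Ref. [1] equals $3F^S(0)/M_N$ through four derivatives. For $m_s=0$, the flavor-singlet form factors of every octet baryon obey Eqs. (12) and (13).

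## VI. Results and Discussion

All components of the tensor current have the same anomalous dimension. The relations are therefore independent of the renormalization scale and can be applied directly to lattice results. The numbers below are simple arithmetic on published values.

The physical masses give $\varepsilon=0.104$. For the isoscalar charge we take the physical-point lattice value $g_T^{u+d}=0.563(26)$ listed in Table II of Ref. [8]. Equation (1) then predicts

$$
\kappa_T^{u+d}=4.85\pm0.22 , \tag{21}
$$

where the error is that of the input alone. Table III combines this with the lattice value $\kappa_T^{u-d}=1.051(94)$ [5]. The direct calculation of Ref. [4] includes connected diagrams only and was extrapolated from pion masses above 400 MeV.

**Table III.** Anomalous tensor magnetic moments of the proton.

| | $\kappa_T^{u+d}$ | $\kappa_T^u$ | $\kappa_T^d$ |
|---|---|---|---|
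| Eq. (1) with lattice input | $4.85(22)$ | $2.95(12)$ | $1.90(12)$ |
| Direct lattice result [4] | $4.83$ | $2.93(13)$ | $1.90(9)$ |

The agreement is closer than the derivation warrants. Dropping $g_T^{u+d}$ on the right-hand side of Eq. (1), which is a higher-order change in $1/N_c$, would give $5.41$. Meson loops are also neglected. A physical-point calculation of the isoscalar form factors would test both Eq. (21) and Eq. (19).

The self-consistent $\chi$QSM soliton follows the relations less well. It has $MR\sim1$, and its valence level has not joined the sea. Two comparisons indicate the size of the deviation, although they mix different parameter sets.

- We take $\kappa_T^{u+d}=7.61$ from Ref. [7], $M_N=1254$ MeV from Ref. [8] and $I_1=1.06$ fm from Ref. [14]. The right-hand side of Eq. (1) is then about $0.6$. The computed charges are $0.75$ [1] and $0.81$ [8].
- Equation (13) implies $E_T^S(0)/(4M_N^2g_T^S)=\ell(H_T^S)-2\alpha+\beta$. The singlet dipole mass of Ref. [1] gives about $2.6\ \mathrm{GeV}^{-2}$ for the right-hand side. Reference [8] gives about $1.2\ \mathrm{GeV}^{-2}$ for the left-hand side.

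Our closed forms therefore do not replace the numerical values of Ref. [1] at the self-consistent size. They determine the behavior for large solitons, and they provide checks that any covariant numerical calculation must pass in that limit.

Such checks require the same regularization for all components of the current. Reference [1] cuts off the sea sums in $B$ and $C$ but not in $A$, whereas Eq. (10) refers to the uncut quark loop.

## VII. Summary and Conclusion

We derived the effective tensor current of the SU(3) $\chi$QSM at two derivatives and to first order in $m_s$. It gives $H_T$, $E_T$ and $\tilde H_T$ in closed form for all octet baryons. Six of the seven densities that determine the tensor charges in Ref. [1] become moments of the baryon density.

Through four derivatives, the three rotational form factors of the nucleon follow from the three static ones and two constants. The quark loop gives $\alpha=1/12M^2$ and $\beta=5/36M^2$. The sum rules (1) and (19) do not contain these constants and hold for any local, chirally covariant current and any hedgehog profile. Equation (1) agrees with the available lattice results.

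We have not bounded the remainder of the gradient expansion at the self-consistent soliton size, where it is not small. That problem and the time-ordered rotational correction remain open.

## Appendix A: The quark loop

The current is $\langle\bar\psi\Gamma\psi\rangle=-N_c\,\mathrm{tr}\,\Gamma\langle x|D^{-1}|x\rangle$. We use the standard expansion of the squared Dirac operator [13]. With $\bar D=-\gamma\cdot\partial+MU^{\gamma_5\dagger}+m$, and to first order in $m$,

$$
D^{-1}=(G^{-1}-V+S)^{-1}\bar D,
$$

$$
G=(-\partial^2+M^2)^{-1},\qquad V=M\gamma\cdot\partial U^{\gamma_5},\qquad S=M(U^{\gamma_5\dagger}m+mU^{\gamma_5}).
$$

We need $\int_pG^3=1/(32\pi^2M^2)$ and $\int_pG^4=1/(96\pi^2M^4)$. For $n$ insertions with momenta $k_1,\dots,k_n$ from left to right, the loop momentum in $\bar D$ averages to $-\sum_jjk_j/(n+1)$ at lowest order.

We move all Dirac matrices to the left and project on $\gamma_5=1$. Let $\xi=U^\dagger m+mU$ and $\bar\xi=Um+mU^\dagger$. At two derivatives, the antisymmetric coefficient of $\gamma_\mu\gamma_\nu/32\pi^2$ receives three contributions:

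$$
\partial_\mu U^\dagger\partial_\nu U\,(MU^\dagger+m),
$$

$$
-\tfrac13\left(\xi\,\partial_\mu U^\dagger\partial_\nu U+\partial_\mu U^\dagger\,\bar\xi\,\partial_\nu U+\partial_\mu U^\dagger\partial_\nu U\,\xi\right)U^\dagger,
$$

$$
-\tfrac23\partial_\mu U^\dagger\partial_\nu\bar\xi+\tfrac13\partial_\mu\xi\,\partial_\nu U^\dagger .
$$

They come from $VV$, from $VV$ with one $S$, and from $VS$ and $SV$ with the derivative in $\bar D$. The structures $\partial U^\dagger\partial U\,m$, $m\,\partial U\partial U^\dagger$ and $\partial U^\dagger m\,\partial U^\dagger$ cancel. The sum is $MX_{\mu\nu}/2$, with $X_{\mu\nu}$ given in Eq. (7).

Now use $\gamma_i\gamma_j=i\epsilon_{ijk}\Sigma_k$ for $i\ne j$, $\gamma_4\gamma_k=i\gamma_5\Sigma_k$ and $\partial_4=-i\partial_0$. The relevant part of $D^{-1}$ is $(M/32\pi^2)\,i\boldsymbol\Sigma\cdot\mathbf Z$ for $\gamma_5=1$ and $-(M/32\pi^2)\,i\boldsymbol\Sigma\cdot\mathbf Z^\dagger$ for $\gamma_5=-1$. The traces with $\Gamma=\Sigma_k\lambda^\chi$ and $\Gamma=\gamma_4\gamma_k\lambda^\chi$ give Eq. (6).

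At four derivatives and $m=0$, the term $V^4$ has first derivatives only. The terms $V^2$ and $V^3$ multiply $U^\dagger(k_1)U(k_2)U^\dagger(k_3)$ by

$$
-\frac{M}{32\pi^2}\left\{\not k_1\not k_2\left[1-\frac{k_1^2+k_2^2+(k_1+k_2)^2}{12M^2}\right]-\frac{\not k_1\not k_2\not k_3\,(2\not q+\not k_3-\not k_1)}{12M^2}\right\}.
$$

By $G$-parity, only the totally antisymmetric part of the flavor trace survives. Keeping the antisymmetric product of two Dirac matrices, we find

$$
\not k_1\not k_2\not k_3\not q\simeq3(q\cdot k_3)\,k_1\wedge k_2,\qquad
\not k_1\not k_2\not k_3\not k_3\simeq k_3^2\,k_1\wedge k_2,
$$

$$
\not k_1\not k_2\not k_3\not k_1\simeq(2q\cdot k_3-k_3^2)\,k_1\wedge k_2 .
$$

Together with $(k_1+k_2)^2=(q-k_3)^2$, these give Eq. (9).

## Appendix B: Densities

In the body frame, $\lambda^\chi$ becomes $D_{\chi a}\lambda^a$ and $m$ becomes $M_1+M_8D_{8a}\lambda^a$. In a local spherical basis,

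$$
\partial_ru=iP'\tau_ru,\qquad \partial_{\theta,\phi}u=is\,\tau_{\theta,\phi},\qquad \tau_{\theta,\phi}u^\dagger=u\tau_{\theta,\phi}.
$$

The static current is therefore

$$
Z_r=2is^2\tau_ru^\dagger,\qquad Z_{\theta,\phi}=2isP'\tau_{\theta,\phi}.
$$

This gives the first lines of Tables I and II. The second lines follow from Eq. (16).

For a rotation in the strange directions, let $\omega$ be the upper right block of $\Omega_p\lambda^p/2$. Then $-iX_{0k}$ has the off-diagonal blocks $-\partial_ku^\dagger(1-u)\,\omega$ and $-\omega^\dagger(1-u)\partial_ku^\dagger$. The two products of SU(2) matrices equal

$$
\partial_k\cos P-i\tau^i\left[y^{ki}\pm(\partial_k\boldsymbol\pi\times\boldsymbol\pi)^i\right],\qquad y^{ki}=(1-\cos P)\left(-P'\hat r^k\hat r^i+s\,\delta_\perp^{ki}\right).
$$

The cross product contributes only to the spin-dependent part of $\boldsymbol{\mathcal P}$. The other terms give

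$$
\mathcal M^k=c\,y^{ki}d_{ipq}D_{\chi p}\Omega_q,\qquad \mathcal P^k=-\tfrac c2\,\partial_k\cos P\;D_{\chi p}\Omega_p ,
$$

which are the third lines.

The mass term of Eq. (7) has three parts.

1. The multiple $m_0$ of the unit matrix in the $u,d$ block gives $\delta Z_r=-(m_0/M)Z_ru^\dagger$ and $\delta Z_{\theta,\phi}=-(m_0/M)\cos P\,Z_{\theta,\phi}$. These are the fourth lines.

2. For $m=\tau^i$, denote the correction by $\delta Z^{(i)}$. Its traces are

$$
\mathrm{tr}\,\delta Z^{(i)}_r=-\frac{4i}{3M}s^2\cos2P\;\hat r^i,\qquad
\mathrm{tr}\,\delta Z^{(i)}_\theta=-\frac{4i}{3M}sP'\cos P\;\hat\theta^i,
$$

$$
\sum_i\mathrm{tr}\,\tau^i\delta Z^{(i)}_r=-\frac4{3M}s^2\sin2P .
$$

The trace $\mathrm{tr}\,\tau^a\delta Z^{(i)}$ is real, so it contributes only to $\boldsymbol{\mathcal P}$. Multiplication by $M_8D_{8i}$ gives the fifth lines.

3. An off-diagonal block $\mu$ of $m$ gives the blocks $-Z\mu/3M$ and $-\mu^\dagger Z/3M$, with $Z$ the static current. These are the sixth lines.

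## References

[1] T. Ledwig, A. Silva and H.-Ch. Kim, Phys. Rev. D **82**, 034022 (2010), arXiv:1004.3612.

[2] M. Diehl, Eur. Phys. J. C **19**, 485 (2001).

[3] M. Burkardt, Phys. Rev. D **72**, 094020 (2005).

[4] M. Göckeler et al., Phys. Rev. Lett. **98**, 222001 (2007), hep-lat/0612032.

[5] C. Alexandrou et al., arXiv:2202.09871.

[6] T. Ledwig, A. Silva and H.-Ch. Kim, Phys. Rev. D **82**, 054014 (2010), arXiv:1007.1355.

[7] N.-Y. Ghim, H.-Y. Won, J.-Y. Kim and H.-Ch. Kim, Phys. Rev. D **111**, 074024 (2025), arXiv:2501.12241.

[8] N.-Y. Ghim, H.-Y. Won, J.-Y. Kim and H.-Ch. Kim, arXiv:2605.24435.

[9] J.-Y. Kim and C. Weiss, arXiv:2411.17634, and its extension to rotational corrections, arXiv:2506.21013.

[10] O. Catà and V. Mateu, arXiv:0705.2948; S.-Z. Jiang, Y. Zhang and Q. Wang, arXiv:1203.0712.

[11] G. S. Adkins, C. R. Nappi and E. Witten, Nucl. Phys. B **228**, 552 (1983).

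[12] J. Yu. Panteleeva and M. V. Polyakov, arXiv:2004.02912.

[13] D. Diakonov, V. Petrov and P. Pobylitsa, Nucl. Phys. B **306**, 809 (1988); C. V. Christov et al., Prog. Part. Nucl. Phys. **37**, 91 (1996).

[14] T. Ledwig, A. Silva, H.-Ch. Kim and K. Goeke, arXiv:0806.4072.
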